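# Exponential growth for the viscous Boussinesq equations without diffusivity on the torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kukavica and Wang proved that the $H^1$ norm of the density in the two-dimensional viscous Boussinesq equations without diffusivity grows at most exponentially, and conjectured that this bound is sharp. We prove the conjecture on the torus. The growth holds for all times, for arbitrarily small data, and without forcing. The same is true in every $H^m$ and every $C^m$, $m\ge1$.

## 1. Introduction

We consider
$$\partial_tu+u\cdot\nabla u-\Delta u+\nabla\pi=\rho e_2,\qquad \partial_t\rho+u\cdot\nabla\rho=0,\qquad\nabla\cdot u=0\tag{1}$$
on $\mathbb T^2=(\mathbb R/2\pi\mathbb Z)^2$. The side length is immaterial, by scaling. The system is globally well posed [HL, C], in particular in $H^2\times H^1$ [HKZ].

### Previous results

Ju [J] proved $\|\rho(t)\|_{H^1}\le Ce^{Ct^2}$ on bounded domains. Kukavica and Wang [KW] improved this to $Ce^{Ct}$ for $H^2\times H^1$ data, on bounded domains and on the torus. They conjectured that the exponential bound is sharp.

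With no-slip walls the conjecture is false. Kukavica, Massatt and Ziane [KMZ] showed that in that case the velocity decays and $\|\rho(t)\|_{H^1}\le C_\epsilon e^{\epsilon t}$ for every $\epsilon>0$.

On the torus, the best lower bound we know of is due to Kiselev, Park and Yao [KPY]; see also [P]. For a class of smooth data they proved
$$\limsup_{t\to\infty}t^{-s(2s-1)/(8s-2)}\|\rho(t)\|_{\dot H^s}=\infty\qquad(s\ge1).$$
This is the rate $t^{1/6}$ in $H^1$, along a sequence of times. They also showed that solutions in their class cannot grow exponentially.

### Results

Throughout, $W^{m,p}$ in Theorem 1 and its proof means $C^m$ when $p=\infty$.

**Theorem 1.** *Let $m\ge1$ be an integer, $2\le p\le\infty$, and $\epsilon>0$. There exist $c>0$ and a mean-zero solution of (1) on $\mathbb T^2$, with $u\in C([0,\infty);C^{m+1})$ and $\rho\in C([0,\infty);W^{m,p})$, such that*
$$\|u(0)\|_{C^{m+1}}+\|\rho(0)\|_{W^{m,p}}<\epsilon,\qquad \|D^m\rho(t)\|_{L^p}\ge ce^{ct}\quad\text{for all }t\ge0.$$

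Take $m=1$ and $p=2$. Together with [KW, Theorem 2.1], this gives a solution with $H^2\times H^1$ data satisfying
$$ce^{ct}\le\|\rho(t)\|_{H^1}\le Ce^{Ct}\qquad(t\ge0).$$
This proves the conjecture on the torus, in the class in which it was posed.

The data in Theorem 1 have arbitrarily high but finite regularity. We do not decide whether a single $C^\infty$ datum can produce exponential growth. For smooth data, the first step of our construction improves the rates of [KPY].

**Theorem 2.** *There is a $C^\infty$ solution of (1) on $\mathbb T^2$ such that, for every integer $j\ge1$,*
$$c_j(1+t)^j\le\|\rho(t)\|_{H^j}\le C_j(1+t)^j\qquad(t\ge0).$$

### Outline

On the torus, heavy fluid can fall forever, so the velocity need not decay.

- Section 2 constructs a steady state with a hyperbolic stagnation point and proves a resolvent bound for it.
- Section 3 places density waves on closed streamlines near the separatrix, and solves (1) up to an error $e^{-t^{\gamma_1}}$ with $\gamma_1$ close to $1$.
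- Section 4 removes this error.
- Section 5 adds infinitely many waves. The $n$-th wave stays near the hyperbolic point for time $n$.

Several ideas come from other problems. Producing cat's eyes by modifying a shear near a critical layer follows Lin and Zeng [LZ]. Solving from $t=\infty$ with a rapidly growing weight follows Caglioti and Maffei [CM]. The use of Gevrey classes is suggested by nonlinear Landau damping [MV], and our norm on formal series is modelled on [BK]. Turning Lagrangian stretching into norm growth by oscillatory perturbations is in the spirit of Koch [K].

### Conventions

We write $\mathbf x=(x,y)$, $u=\nabla^\perp\psi=(-\psi_y,\psi_x)$, and $\{f,g\}=\nabla^\perp f\cdot\nabla g$.

All functions are $2\pi/k$-periodic in $y$, for an integer $k$ fixed in Section 2, and we work on the corresponding quotient torus. Under $\mathbf x\mapsto-\mathbf x$, densities, velocities and forces are odd. Stream functions are even and are taken modulo constants. Equation (1) preserves these symmetries.

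Let $\mathcal G=\bigcap_{s>1}G^s$ be the intersection of the Gevrey classes. It contains cutoff functions and is stable under composition, inversion and solution of ODEs. We use Friedman's theorem [F]: a smooth solution of an elliptic equation with a $G^s$ nonlinearity, $s\ge1$, belongs to $G^s$.

## 2. A steady state with a hyperbolic point

In this section we use the system
$$R(\partial_t\Delta\psi+\{\psi,\Delta\psi\})=\Delta^2\psi+\partial_x\rho,\qquad\partial_t\rho+\{\psi,\rho\}=0.\tag{2}$$
For $R=1$ this is (1). If $(\psi,\rho)$ solves (2) with $R>0$, then $R(\psi,\rho)(Rt)$ solves it with $R=1$.

Let $(\psi_*,\rho_*)$ be a steady state, and put $u_*=\nabla^\perp\psi_*$ and $\mathcal V=u_*\cdot\nabla$. A compact annulus of periodic streamlines has coordinates $h=\psi_*$ and $\alpha\in\mathbb R/2\pi\mathbb Z$ in which $\mathcal V=\Omega(h)\partial_\alpha$. We call the annulus *twisting* if $\Omega'\ne0$ on it. We denote the $\alpha$-mean by $\langle\cdot\rangle$.

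Our steady states satisfy $\nabla\rho_*=q\nabla\psi_*$, where $q=q(h)$ is supported in the interiors of finitely many disjoint twisting annuli. We call these the *active annuli*. Linearizing (2) with time dependence $e^{\sigma t}$ and eliminating the density gives
$$\mathcal L(\sigma)\phi=\Delta^2\phi+\partial_x\mathcal R(\sigma)\phi-R\big(\sigma\Delta\phi+\{\psi_*,\Delta\phi\}+\{\phi,\Delta\psi_*\}\big),$$
where
$$\mathcal R(\sigma)\phi=(\sigma+\mathcal V)^{-1}\mathcal V(q\phi),\qquad\mathcal R(0)\phi=q(\phi-\langle\phi\rangle).$$
Invertibility of $\mathcal L$ always refers to even functions of mean zero.

**Proposition 3.** *For some $k$ there is such a steady state with $R=1$, of class $\mathcal G$ and arbitrarily small in any prescribed $C^j$ norm, with the following properties.*

*(a) The field $u_*$ has a hyperbolic zero $\mathbf x_0$. Put $h_0=\psi_*(\mathbf x_0)$. For small $h_1>0$, the component $\mathcal U$ of $\{|\psi_*-h_0|<h_1\}$ containing $\mathbf x_0$ is disjoint from $-\mathcal U$ and from the active annuli. The level sets of $\psi_*$ in $\mathcal U$ have measure zero. Apart from countably many levels, they consist of finitely many orbits, each interior to a twisting annulus.*

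*(b) $\mathcal L(0):H^5\to H^1$ is invertible.*

*(c) There are $\mu_0>0$ and $N\ge0$ such that*
$$\|\mathcal L(\sigma)^{-1}\|_{H^{-5/2}\to H^{3/2}}\le C|\operatorname{Re}\sigma|^{-N}\qquad(-\mu_0\le\operatorname{Re}\sigma<0).$$

*Proof.* We choose, in this order, a large $k$, a small layer width $w$, a small bifurcation amplitude $a$, and a small $R>0$. Until Step 5 we take $R=0$.

**Step 0: Cauchy integrals.** For $c\notin\mathbb R$,
$$\Big|\int\frac{f(\xi)\,d\xi}{\xi-c}\Big|\le C\|\hat f\|_{L^1}\le C\|f\|_{H^{3/4}}.\tag{3}$$
The integral extends continuously to each closed half-plane and tends to zero at infinity.

On a twisting annulus, use the coordinates $(\Omega,\alpha)$ and expand in Fourier series in $\alpha$. The pairing $\int\chi\,\mathcal R(\sigma)\phi$ becomes
$$\sum_{\ell\ne0}\int\frac{\beta(\Omega)\phi_\ell(\Omega)\chi_{-\ell}(\Omega)}{\Omega-i\sigma/\ell}\,d\Omega,\qquad\beta\in C_c^\infty .$$
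By (3) this is at most $C\|\phi\|_{H^1}\|\chi\|_{H^1}$. Since $H^{3/2}\subset H^1$ is compact, we obtain:

> $(*)$ For $\operatorname{Re}\sigma\neq0$, the operator $\mathcal R(\sigma):H^{3/2}\to H^{-3/2}$ is uniformly bounded and tends to zero as $|\sigma|\to\infty$. It depends continuously on $(\psi_*,q)\in C^{10}$, uniformly in $\sigma$.

**Step 1: a background shear.** Any odd $U(x)$ gives a steady state with stream function $\psi^\circ(x)$, $(\psi^\circ)'=U$, and density $\rho^\circ=-U''$.

Consider the odd, periodic, $C^1$ function that equals $x(x-1)$ on $[0,2]$ and is quadratic on $[2,\pi]$. Its third derivative consists of point masses at $0,\pm2,\pi$, and its slope at these points is nonzero. Convolve it with a narrow even mollifier in $\mathcal G$ that vanishes near the origin, and multiply by a constant. We obtain an odd $U_0\in\mathcal G$ and a number $b$ close to $1$ such that

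- $U_0U_0'\ne0$ on $\operatorname{supp}U_0'''$ and near $x=2$;
- $U_0(b)=0$ and $U_0'(b)=1$;
- $\operatorname{dist}(\pm b,\operatorname{supp}U_0''')\ge3b/4$.

Let $G_n$ be the periodic Green function of $(\partial_x^2-n^2)^2$. On the mode $e^{iny}$, $n\ne0$, the operator $\Delta^{-2}\mathcal L(\sigma)$ for a shear $U$ is
$$K_n(c)=I-G_n'*\Big(\frac{U'''}{U-c}\,\cdot\Big),\qquad c=i\sigma/n .$$
On the mode $n=0$ it is the identity.

Write $K_n^0$ for the operator with $U=U_0$. By (3), multiplication by $U_0'''/(U_0-c)$ is bounded from $H^1(\mathbb T)$ to $H^{-1}(\mathbb T)$, uniformly in $c$. Convolution with $G_n'$ has norm $O(1/|n|)$ from $H^{-1}$ to $H^1$. Thus $K_n^0(c)$ is uniformly invertible on $H^1$ for large $|n|$. Define
$$\Gamma_n(\cdot,x')=-K_n^0(0)^{-1}G_n'(\cdot-x'),\qquad e_n=\Gamma_n(b,b),\qquad d_n=\Gamma_n(b,-b).$$
These are real, and $\Gamma_n(-x,-x')=-\Gamma_n(x,x')$.

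For $n>0$, the function $G_n'$ is the periodization of $-xe^{-n|x|}/(4n)$. Hence $|G_n'(x)|\le Cn^{-1}e^{-n|x|}$, where $|x|$ is now the distance on the circle. The Neumann series gives
$$d_n=\frac b{2n}e^{-2bn}\big(1+O(1/n)\big),\qquad|e_n|\le Ce^{-3bn/2}.$$
For the second bound, note that $G_n'(0)=0$, and that every other term corresponds to a path from $b$ to $\operatorname{supp}U_0'''$ and back. Consequently
$$\sup_{n\ge2k}\frac{|e_n|+|d_n|}{|d_k|}\longrightarrow0\qquad(k\to\infty).\tag{4}$$

**Step 2: two thin layers.** Fix $g\in\mathcal G$, positive on $(1,2)$ and zero elsewhere, and put
$$M(\zeta)=\int\frac{g(\xi)}{\xi-\zeta}\,d\xi.$$
Let $\tilde g$ be the triple primitive of $g$ that vanishes on $(-\infty,1]$. Let $\chi\in\mathcal G$ equal $1$ on $[0,2]$ and vanish to the right of a small neighbourhood of $2$. Set
$$U=U_0-\kappa w^3\chi(x)\,\tilde g\big((x-b)/w\big)\quad\text{on }[0,\pi],$$
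and extend $U$ oddly.

Near $\pm b$ we have $-U'''=\kappa g((|x|-b)/w)$, and $U(b+w\xi)/w\to\xi$ smoothly as $w\to0$. Away from $\pm b$, $U-U_0=O(w)$ with all derivatives. By (3),
$$\frac{-U'''}{U-c}=\frac{-U_0'''}{U_0-c}+\kappa M(c/w)\delta_b-\kappa M(-c/w)\delta_{-b}+o(1)$$
as multipliers $H^1\to H^{-1}$, uniformly in $c$.

Moreover, $K_n^0(c)^{-1}-K_n^0(0)^{-1}=O(|c|)$ and $cM(\pm c/w)=O(w)$. Therefore, uniformly in $c$ and in $n\in k\mathbb Z\setminus\{0\}$,
$$K_n^0(c)^{-1}K_n(c)\phi=\phi-\kappa M(\tfrac cw)\phi(b)\Gamma_n(\cdot,b)+\kappa M(-\tfrac cw)\phi(-b)\Gamma_n(\cdot,-b)+o(\|\phi\|_{H^1}).\tag{5}$$
The main term is a rank-two perturbation of the identity. Its determinant is $D_n(c/w)$, where
$$D_n(\zeta)=\big(1-\kappa e_nM(\zeta)\big)\big(1-\kappa e_nM(-\zeta)\big)-\kappa^2d_n^2M(\zeta)M(-\zeta).$$

Choose $\kappa_0$ so that $E=\kappa_0e_k\ge0$ and $B=|\kappa_0d_k|>0$ satisfy $E+B=1/M(0)$. By (4), for large $k$ all the determinants with $|n|\ge2k$ are uniformly close to $1$.

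We claim that, at $\kappa=\kappa_0$, the boundary values of $D_k$ do not vanish on $\mathbb R\setminus\{0\}$. It suffices to consider $\zeta>0$. Put
$$X=1/M(\zeta)-E,\qquad Y=1/M(-\zeta)-E.$$
The function $M$ has no real zeros, so $D_k=0$ means $XY=B^2$. Also, $Y$ is real and $Y>B$.

- If $1<\zeta<2$, then $X$ is not real.
- If $\zeta\ge2$, then $X<0$.
- If $0<\zeta\le1$, the Cauchy–Schwarz inequality gives $2M'^2\le MM''$ on $(-\infty,1]$. So $1/M$ is concave there. Hence $X+Y\le2B$, and $XY\le(2B-Y)Y<B^2$.

This proves the claim. Since $D_k\to1$ at infinity, it follows that for small $w$ and $\kappa$ near $\kappa_0$ there is $\mu_0>0$ with
$$\sup\big\{\|\mathcal L(\sigma)^{-1}\|_{H^{-5/2}\to H^{3/2}}:\ 0<|\operatorname{Re}\sigma|\le\mu_0,\ |\sigma|\ge kw/2\big\}<\infty.\tag{6}$$
Indeed, (5) inverts $I+\Delta^{-2}\partial_x\mathcal R(\sigma)$ on $L^2_yH^1_x$, and $\Delta^{-2}\partial_x\mathcal R(\sigma)$ maps that space boundedly into $H^{3/2}$.

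**Step 3: bifurcation.** At $c=0$ the operators preserve parity in $x$. The two parity blocks of the main term in (5) are singular when $\kappa M(0)(e_k\mp d_k)=1$. As $d_k\ne0$, exactly one of them is singular at $\kappa_0$, and this zero is simple in $\kappa$.

At $c=0$, the convergence in (5) also holds after differentiation in $\kappa$. So there is $\kappa_w\to\kappa_0$ at which $\mathcal L(0)$ has a one-dimensional kernel, and the transversality condition holds there. The kernel is spanned by $\phi_1=f(x)A_1(y)$, where $A_1$ is $\cos ky$ or $\sin ky$. Let $\varphi_1$ span the kernel of the adjoint. We normalize
$$\phi_1(b,y)=\partial_x\varphi_1(b,y)=A_1(y).$$
This is possible with bounds uniform in $w$. Otherwise a limit as $w\to0$ would give a null vector for the background shear $U_0$, or for its adjoint.

For $\psi$ near $\psi^\circ$, write its streamlines in each active strip as $x=X(h,y)$, and let $\bar X(h)$ be the $y$-mean. Define $\mathcal P(\psi)=\rho^\circ(\bar X(\psi))$ in these strips, and $\mathcal P(\psi)=\rho^\circ$ elsewhere. Then
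$$\{\psi,\mathcal P(\psi)\}=0,\qquad D\mathcal P(\psi)\phi=q(\phi-\langle\phi\rangle).$$

Fix a large integer $j_0$. The map $\mathcal P$ is built from inversion and composition, so it is of class $C^j$ from $C^{j_0}$ to $C^{j_0-j}$. Thus
$$(\psi,\kappa)\mapsto\psi+\Delta^{-2}\partial_x\mathcal P(\psi)$$
is a $C^2$ map on $C^{j_0}\times\mathbb R$, whose $\psi$-derivative is $\Delta^{-2}\mathcal L(0)$. The Crandall–Rabinowitz theorem on bifurcation from a simple eigenvalue [CR] gives a $C^1$ curve of steady states
$$\psi=\psi^\circ+w^2\big(a\phi_1+O(a^2)\big),\qquad\kappa=\kappa(a).$$

Let $\mathfrak b(a,\kappa)=0$ be the scalar Lyapunov–Schmidt equation. Along the curve, $\partial_a\mathfrak b=-\kappa'\partial_\kappa\mathfrak b$, and $\partial_\kappa\mathfrak b\ne0$ for small $a\ne0$. Hence $\mathcal L(0)$ is invertible wherever $a\kappa'(a)\ne0$. It remains to show that $\kappa(a)$ is not constant near $0$.

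**Step 4: the curve is not vertical.** Put $\mathcal N(\phi)=w^{-2}\partial_x\big(\mathcal P(\psi^\circ+w^2\phi)-\rho^\circ\big)$. Let $\mathcal N_2$ and $\mathcal N_3$ be its quadratic and cubic Taylor terms. Suppose $\kappa(a)$ is constant. Expanding to third order gives $\mathcal L(0)\phi_2=-\mathcal N_2(\phi_1,\phi_1)$, where we may take $\phi_2$ to have only the modes $0,\pm2k$, and
$$\beta_w:=\int\big(\mathcal N_3(\phi_1,\phi_1,\phi_1)+2\mathcal N_2(\phi_1,\phi_2)\big)\varphi_1=0.$$

We compute the limit of $\beta_w$. Let $x+\eta(x,y)$ be the streamline with mean position $x$. Changing variables,
$$\int\mathcal N(\phi)\varphi=w^{-2}\iint(\rho^\circ)'(x)\big[\varphi(x+\eta,y)-\varphi(x,y)\big]\,dx\,dy.\tag{7}$$
Outside the thin layers, the contributions to $\mathcal N_2$ and $\mathcal N_3$ carry a factor $w^2$. In the layer at $b$, put $x=b+w\xi$ and $\eta=w\tilde\eta$. There, every $x$-derivative of $\phi$ carries a factor $w$, and so does every $x$-derivative of $\varphi$ after the first.

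These derivatives are bounded independently of $w$. Indeed, $U'''/U$ is bounded in $L^1$, so the ODEs for $\phi_1$ and $\varphi_1$ bound them in $W^{2,\infty}$ and $W^{3,\infty}$ respectively. By (7), $\mathcal N_2(\phi_1,\phi_1)$ is then bounded in the dual of $C^2$. So $\phi_2$ is bounded in $W^{1,\infty}$. No higher derivatives occur in $\beta_w$.

In the limit, each layer therefore contributes $\kappa_0\iint g(\xi)\,\tilde\eta\,\varphi_x(b,y)\,d\xi\,dy$. Here $\tilde\eta$ has zero $y$-mean, and $(\xi+\tilde\eta)^2/2+A(y)$ is independent of $y$, where $A$ is $\phi(b,\cdot)$ minus its mean. With bars denoting $y$-means,
$$\tilde\eta=-\frac A\xi-\frac{A^2-\overline{A^2}}{2\xi^3}-\frac{A^3-A\overline{A^2}-\overline{A^3}}{2\xi^5}+O(|A|^4).$$
Let $A_2$ be the limit of the function $A$ associated with $\phi_2$. Up to a nonzero factor, $\beta_w$ tends to
$$\int g(\xi)\Big(\frac1{16\xi^5}+\frac{\overline{A_1^2A_2}}{\xi^3}\Big)d\xi.$$
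By (5) with $n=2k$, we have $|A_2|\le C|\kappa_0|(|e_{2k}|+|d_{2k}|)$, where $C$ depends only on $g$. By (4), the integral is positive for large $k$. Thus $\beta_w\neq0$ for small $w$, a contradiction.

We fix a small $a\ne0$ for which $\mathcal L(0)$ is invertible. By $(*)$, the bound (6) still holds.

**Step 5: inertia and Gevrey regularity.** The steady state just found is smooth, by elliptic regularity. In the active strips it satisfies $\rho=F_i(\psi)$. Regard $F=(F_i)$ as an independent variable, keeping its constant values near the edges of the strips fixed, and put
$$\mathcal H(\psi,F,R)=\psi+\Delta^{-2}\big(\partial_xF(\psi)-R\{\psi,\Delta\psi\}\big).$$
This is a $C^1$ map for $\psi\in C^{j_0}$ and $F\in C^{j_0+1}$. The operator $D_\psi\mathcal H$ is Fredholm. The operator $D_{(\psi,F)}\mathcal H$ is onto, because it sends $(\phi,-F'\langle\phi\rangle)$ to $\Delta^{-2}\mathcal L(0)\phi$.

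Hence finitely many directions in $F$ suffice for surjectivity, and by density we may take them in $\mathcal G$. Approximate $F$ by functions in $\mathcal G$ and apply the implicit function theorem. We obtain steady states with $F\in\mathcal G$ and arbitrarily small $R>0$, arbitrarily close in $C^{j_0}$ to the previous one. They belong to $\mathcal G$ by [F], and (b) persists.

The bound (6) also persists. For bounded $\sigma$, this follows from $(*)$ by perturbation. For large $\sigma$, the operator $\mathcal R(\sigma)$ is small, while $(\Delta^2-R\sigma\Delta)^{-1}:H^{-5/2}\to H^{3/2}$ is uniformly bounded.

On the active annuli $|\Omega|>3kw/4$, so $\mathcal L(\sigma)$ is an analytic Fredholm family on $|\sigma|<3kw/4$. It is invertible at $0$. Its inverse therefore has finitely many poles in $|\sigma|\le kw/2$. Decreasing $\mu_0$ gives (c).

In the strip $|x-b|<w/2$ we have $\partial_x^2\psi_*>0$, and $\partial_x\psi_*$ vanishes on a graph over $y$. On this graph, $\psi_*=\text{const}+w^2aA_1+o(a)$ in $C^2$. So the strip contains exactly two critical points: a minimum, and a nondegenerate saddle $\mathbf x_0$. The set $\mathcal U$ lies in this strip. There $\rho_*$ is constant, so $\psi_*$ is analytic. On each family of orbits adjacent to the separatrix, $\Omega$ is analytic and tends to $0$. Hence $\Omega'$ has isolated zeros. This gives (a).

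Finally, rescale to $R=1$. This multiplies the steady state by the small number $R$. ∎

## 3. Approximate solutions

From now on $R=1$, $m$ is fixed, and $t\ge1$. We fix
$$\gamma=1-\frac1{36(N+2)}<\gamma_1<1.$$

A *wave* consists of three things:

- a twisting annulus $\mathcal A\subset\mathcal U\setminus\{\psi_*=h_0\}$, with a choice of angle $\alpha$ of class $\mathcal G$;
- an amplitude $a(h,z)\in\mathcal G$, $z\in\mathbb R/2\pi\mathbb Z$, vanishing for $h$ near the boundary levels of $\mathcal A$;
- a number $\varepsilon$ with $1/\varepsilon\in\mathbb N$.

We put
$$\delta=\varepsilon^m,\qquad P(h,z)=\varepsilon\partial_z\big(a(h,z)\sin(z/\varepsilon)\big).$$
Each wave is accompanied by its mirror image on $-\mathcal A$.

We consider finite families of waves with disjoint annuli. We will let the parameter $\varepsilon$ of the **last** wave tend to zero, with everything else fixed. *Uniform* means independent of this parameter, and $\varepsilon=0$ denotes the family with the last wave removed. Let $\mathcal K$ be the union of the active annuli, the wave annuli and their mirror images.

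A collection of pairs $(u,\rho)$ with $\nabla\cdot u=0$ is *admissible* if two conditions hold with common constants. First,
$$\begin{gathered}|u-u_*|\le Ct^{-2},\qquad|\nabla(u-u_*)|\le Ct^{-1},\qquad|\rho|\le C,\qquad|\nabla\rho|\le Ct,\\ \Big|\int(\rho-\rho_*)f\Big|\le Ct^{-1}\|f\|_{W^{1,1}}.\end{gathered}\tag{8}$$
Second, for $t\ge C$ the function $\rho-\rho_*$ is supported in a fixed compact subset of the interior of $\mathcal K$. Admissible pairs need not solve any equation.

Put $\tau=1/t$. Summing over the waves and their mirror images, we use the ansatz
$$\begin{gathered}\psi^{\rm a}=\psi^\flat+\sum\delta\tau^3\Psi\big|_{z=S},\qquad\rho^{\rm a}=\rho_*+\tau^2r+\sum\delta\,\Theta\big|_{z=S},\\ \psi^\flat=\psi_*+\tau^2\phi,\qquad S=\tilde\alpha-t\Omega,\qquad\tilde\alpha=\alpha+\tau\Sigma,\\ \Theta=P+\tau^2Q,\qquad\Psi=\Psi_0+\tau\Xi,\qquad\Psi_0=\frac{\partial_x\Omega}{|\nabla\Omega|^4}\,\partial_z^{-3}P.\end{gathered}\tag{9}$$
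The unknowns $\phi,r,\Sigma$ depend on $(\tau,\mathbf x)$, and $Q,\Xi$ also depend on $z$. The function $\Sigma$ is defined on $\mathcal A$, and $r$ is supported in $\operatorname{supp}q$. The functions $Q,\Xi$ are supported in the $h$-support of $a$, and $\Xi$ has zero $z$-mean.

With $u^{\rm a}=\nabla^\perp\psi^{\rm a}$ and $\mathbb P$ the Leray projector, the errors are
$$E_u=\mathbb P\big(\partial_tu^{\rm a}+u^{\rm a}\cdot\nabla u^{\rm a}-\Delta u^{\rm a}-\rho^{\rm a}e_2\big),\qquad E_\rho=\partial_t\rho^{\rm a}+u^{\rm a}\cdot\nabla\rho^{\rm a}.$$
We also write $\mathcal D=\partial_t+\{\psi^\flat,\cdot\}$, acting at fixed $z$.

**Proposition 4.** *To each finite family one can assign smooth functions $\phi,r,\Sigma,Q,\Xi$ with the following properties.*

*(i) The functions $\phi,r,\Sigma,Q,\partial_z^3\Xi$ are uniformly bounded, together with all their derivatives with respect to $\nabla$ and $\varepsilon\partial_z$. The pairs $(u^{\rm a},\rho^{\rm a})$ are uniformly admissible, and $\|u^{\rm a}\|_{C^{m+2}}+\|\rho^{\rm a}\|_{C^m}\le Ct^m$ uniformly.*

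*(ii) Uniformly,*
$$\|E_u\|_{W^{m,4}}+\|E_\rho\|_{C^m}+\|\mathcal DS\|_{C^m(\mathcal A)}\le Ce^{-t^{\gamma_1}}.$$

*(iii) As $\varepsilon\to0$, the functions $u^{\rm a},\rho^{\rm a},E_u,E_\rho$ converge to those for $\varepsilon=0$, uniformly on bounded time intervals. The last phase converges smoothly to a phase $S_0$.*

*For fixed $\varepsilon$, the bounds in (i) and (ii) hold with $m$ replaced by any larger integer. For $\rho^{\rm a}$ and $E_\rho$, these higher bounds are uniform outside the last annulus and its mirror image.*

*Proof.* We solve the equations in formal power series in $\tau$, bound the coefficients, and truncate.

**The formal equations.** Bars now denote $z$-means. Put
$$\tilde\nabla=\tau\nabla+\tau\nabla S\,\partial_z=-\nabla\Omega\,\partial_z+\tau(\nabla+\nabla\tilde\alpha\,\partial_z),\qquad\tilde\Delta=\tilde\nabla\cdot\tilde\nabla,$$
$$\mathcal I=\mathcal D(\tau\tilde\Delta\Psi)+\tau^2\tilde\nabla^\perp\Psi\cdot\nabla\Delta\psi^\flat+\delta\tau^2\tilde\nabla^\perp\Psi\cdot\tilde\nabla\tilde\Delta\Psi.$$
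Then $\bar{\mathcal I}=\delta\tau^3\nabla\cdot\overline{\tilde\nabla^\perp\Psi\,\tilde\Delta\Psi}$. Since the annuli are disjoint, (9) solves (2) provided that
$$\mathcal DS=0,\qquad\mathcal D(\rho_*+\tau^2r)=0,\qquad\mathcal D\Theta+\delta\tau^3\big(\{\Psi,\Theta\}+\Psi_z\{S,\Theta\}+\Theta_z\{\Psi,S\}\big)=0,\tag{10}$$
$$\tilde\Delta^2\Psi+\tilde\partial_x(\Theta-\bar\Theta)=\tau(\mathcal I-\bar{\mathcal I}),\tag{11}$$
$$\Delta^2\psi^\flat+\partial_x\Big(\rho_*+\tau^2r+\sum\delta\tau^2\bar Q\Big)-\mathcal D\Delta\psi^\flat=\sum\delta\bar{\mathcal I}.\tag{12}$$

Each equation in (10) has the form
$$\mathcal Vf-\tau(i+\tau\partial_\tau)f=\mathcal VA+\tau B,\qquad i\in\{1,2\}.$$
The three cases are:

- $f=\Sigma$, $i=1$, $A=-\Omega'\phi$, $B=-\{\phi,\tilde\alpha\}$;
- $f=r$, $i=2$, $A=q\phi$, $B=-\tau\{\phi,r\}$;
- $f=Q$, $i=2$, $A=P_h\phi-\delta\Omega'P_z\Psi$, and
$$-B=\tau\{\phi,Q\}+\delta\Big(\{\Psi,\Theta\}+\Psi_z\{\tilde\alpha,\Theta\}+\Theta_z\{\Psi,\tilde\alpha\}+\tau\Omega'(Q_z\mathcal V\Psi-\Psi_z\mathcal VQ)\Big).$$

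Let $\mathcal V^{-1}$ remove the $\alpha$-mean and then invert $\mathcal V$. Separating the $\alpha$-mean shows that the equation is equivalent to
$$f=A-\langle A\rangle-(i+\tau\partial_\tau)^{-1}\langle B\rangle+\mathcal V^{-1}\big(\tau B+\tau(i+\tau\partial_\tau)f\big).\tag{13}$$

**A norm on formal series.** Fix $1<s<1/\gamma_1$. Choose finitely many $G^s$ vector fields $Y_1,Y_2,\dots$ that span the tangent space everywhere, such that on each annulus of $\mathcal K$ each of them equals $\partial_h$, $\partial_\alpha$ or $0$. Add $Y_0=\varepsilon\partial_z$, with the $\varepsilon$ of the wave concerned. For $f=\sum\tau^jf_j$ put
$$\|f\|=\sum_{j,l\ge0}\frac{\varrho^j\nu^l}{((j+l)!)^s}\max_{|I|=l}\|Y^If_j\|_E,$$
where $I$ runs over words. We take $E=H^5$ for $\phi$, and $E=C_zH^2$ on the relevant annuli for $r,\Sigma,Q$ and $\partial_z^3\Xi$.

We need four properties. The constants do not depend on $\varrho\le1$ or on $\varepsilon$.

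1. Products are bounded. This follows from the Leibniz rule and $\binom l{l_1}\le\binom{j+l}{j_1+l_1}$.

2. The means in $\alpha$ and $z$, and the operators $\partial_\alpha^{-1}$, $\partial_z^{-1}$ and $(i+\tau\partial_\tau)^{-1}$, are bounded. They commute with the vector fields.

3. The operators $\tau$ and $\tau^2\partial_\tau$ have norm at most $\varrho$, and each $\tau Y_i$ has norm at most $\varrho/\nu$.

4. For small $\nu$, differential operators with $G^s$ coefficients are bounded if the Sobolev index of $E$ is lowered by their order. Also, $\mathcal L(0)^{-1}$ is bounded from $E=H^1$ to $E=H^5$.

To prove the last property, note that an $i$-fold commutator of such an operator with the vector fields has norm at most $C^{i+1}(i!)^s$. The same holds for $\mathcal L(0)$, because $\langle\cdot\rangle$ commutes with the vector fields. The Leibniz rule gives the first assertion.

For the second, let $\mathcal L(0)\phi=f$, and put $a_l=\max_{|I|=l}\|Y^I\phi\|_{H^5}$ and $b_l=\max_{|I|=l}\|Y^If\|_{H^1}$. For $l=0$ use Proposition 3(b). For $l\ge1$ apply the elliptic estimate $\|g\|_{H^5}\le C\|\mathcal L(0)g\|_{H^1}+C\|g\|_{H^4}$ to $g=Y^I\phi$. This gives
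$$a_l\le Cb_l+\sum_{i=1}^l\binom liC^{i+1}(i!)^sa_{l-i}.$$
Multiply by the weights and sum. The last term is absorbed once $\sum_{i\ge1}C^{i+1}\nu^i\le1/2$.

We fix such a $\nu$, small enough that all the given coefficients have finite norm. The norms of $P$ and of its $h$- and $\varepsilon\partial_z$-derivatives are uniformly bounded.

**Solving the formal system.** Call a term *known* if it does not involve the unknowns and is uniformly bounded. Call it *small* if, on bounded sets of unknowns, its norm and its Lipschitz constant are $O(\varrho)$. By properties 1–4, a term built from products and bounded operators is small as soon as it also contains one of
$$\tau,\qquad\tau\nabla,\qquad\tau\delta\partial_z,\qquad\tau^2\partial_\tau.$$

In the expressions for $B$, every spatial derivative of $r,\Sigma,Q,\Xi$ has its own factor $\tau$, and every $z$-derivative of $Q$ has a factor $\tau\delta$. Hence (13) reads
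$$\begin{aligned}r&=q(\phi-\langle\phi\rangle)+\text{small},\\ Q&=P_h(\phi-\langle\phi\rangle)+\text{known}+\text{small},\\ \Sigma&=-\Omega'(\phi-\langle\phi\rangle)+(1+\tau\partial_\tau)^{-1}\langle\{\phi,\alpha\}\rangle+\text{small}.\end{aligned}$$

The term of order $\tau^0$ in (11) vanishes by the choice of $\Psi_0$. Divide (11) by $\tau|\nabla\Omega|^4$ and apply $\partial_z^{-1}$. On functions of zero $z$-mean, $\partial_z^{-1}\tilde\nabla$ is $-\nabla\Omega$ plus a small operator. So we obtain
$$\partial_z^3\Xi=\text{known}+\text{small}.$$

Finally, divide (12) by $\tau^2$ and insert the formulas for $r$ and $Q$. Since $\bar P=0$, this gives
$$\mathcal L(0)\phi=\text{known}+\text{small}.$$

Substitute the resulting formula for $\phi$ into the three formulas above. The whole system then has the form "unknown $=$ known $+$ small". For small $\varrho$, the contraction principle gives a uniformly bounded solution.

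Small terms raise the order in $\tau$, so the coefficients are determined recursively. In particular they do not depend on the choice of norm. The last wave affects the other waves, the slow unknowns and its own phase only through terms in (12) that carry the factor $\delta$. The coefficients of these unknowns therefore converge smoothly, as $\varepsilon\to0$, to those obtained with $\delta=0$.

**Truncation.** Fix a smooth $\chi$ with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. Replace each unknown $\sum\tau^jf_j$ by
$$\sum_j\chi(t^{\gamma_1}-j)\,t^{-j}f_j.$$
Fix a word $I$. For large $t$ and $j\le t^{\gamma_1}$,
$$t^{-j}\|Y^If_j\|_E\le C_I(Ct^{s\gamma_1-1})^j\le C_Ie^{-2j}.$$
Equations (10)–(12) are polynomial in the unknowns and their derivatives. After truncation, all terms of order less than $t^{\gamma_1}-C$ in $\tau$ still cancel. The remaining terms, including those in which $\chi$ is differentiated, are $O(t^Ce^{-2t^{\gamma_1}})$.

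Now set $z=S$. The factor $\delta=\varepsilon^m$ pays for $m$ derivatives in $z$, and (11) contains only one $z$-derivative beyond those controlled by the norm. So the transport error is $O(e^{-t^{\gamma_1}})$ in $C^m$, and the vorticity error is $O(e^{-t^{\gamma_1}})$ in $C^{m-1}$. This gives (ii).

The pointwise bounds in (i) can be read off from (9). For the last bound in (8), integrate by parts once in $\int P(h,S)f$, using $\bar P=0$, $|\nabla S|\ge ct$ and $|D^2S|\le Ct$ for large $t$.

On bounded time intervals, the direct contributions of the last wave to $u^{\rm a},\rho^{\rm a},E_u,E_\rho$ are $O(\delta)$ in $L^2$. Together with the uniform bounds, this gives (iii). The higher bounds follow in the same way. ∎

## 4. Exact solutions

Let $\mathsf X$ be the space of continuous $H^{1/2}$-valued, odd, divergence-free fields on $[1,\infty)$, and let $\mathsf F$ be the space of odd forces, with norms
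$$\|v\|_{\mathsf X}=\sup_te^{t^\gamma}\|v(t)\|_{H^{1/2}},\qquad\|f\|_{\mathsf F}=\sup_tt^{1/8}e^{t^\gamma}\|f(t)\|_{H^{-5/4}}.$$
We call $v$ *rapid* in a space $E$ if $\|v(t)\|_E\le Ce^{-t^{2/3}}$. We repeatedly use
$$\int_t^\infty(1+t'-t)^j\,(t')^{\,l}\,e^{-(t')^\gamma}dt'\le Ct^{\,l+(j+1)(1-\gamma)}e^{-t^\gamma}.\tag{14}$$

Let $\Phi^u_{t,T}$ be the flow of $u$ from time $t$ to time $T$, and define
$$\mathcal R_{u,\rho}v(t)=\int_t^\infty(v\cdot\nabla\rho)(T)\circ\Phi^u_{t,T}\,dT,\qquad\mathcal R_*=\mathcal R_{u_*,\rho_*}.$$
This is the solution of $(\partial_t+u\cdot\nabla)r=-v\cdot\nabla\rho$ that vanishes at $t=\infty$.

### The linear problem

**Lemma 5.** *There is a bounded linear map $\mathcal T:\mathsf F\to\mathsf X$ such that $v=\mathcal Tf$ solves*
$$\partial_tv-\Delta v+\mathbb P\big(\nabla\cdot(u_*\otimes v+v\otimes u_*)-e_2\mathcal R_*v\big)=\mathbb Pf.\tag{15}$$
*Suppose in addition that $\|f\|_{\mathsf F}\le C_1$ and $\|f(t)\|_{W^{j,4}}\le C_1t^{C_1}$ for some real $j\ge0$. Then, for some $\vartheta=\vartheta(j)>0$ and $C=C(C_1,j)$,*
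$$\|v(t)\|_{W^{j+7/4,4}}\le C\|f\|_{\mathsf F}^\vartheta\,e^{-t^{2/3}}.\tag{16}$$

No initial condition is imposed on $v$.

*Proof.* Write $f=\sum_{n\ge1}f_n$, with $f_n$ supported in $n\le t\le n+1$. We solve (15) for each $f_n$ on the whole time axis. Define $v_n$ by its two-sided Laplace transform,
$$\hat v_n(\sigma)=-\nabla^\perp\mathcal L(\sigma)^{-1}\operatorname{curl}\hat f_n(\sigma),\qquad\operatorname{Re}\sigma=-\mu\in[-\mu_0,0).$$
On these lines, $(\sigma+\mathcal V)^{-1}$ corresponds to integration from $t=+\infty$, so $v_n$ solves (15). By analyticity, $v_n$ does not depend on $\mu$. Proposition 3(c) and Plancherel's theorem give
$$\|e^{\mu(t-n)}v_n\|_{L^2(\mathbb R;H^{1/2})}\le C\mu^{-N}\sup_t\|f_n\|_{H^{-5/4}}.$$

The Cauchy–Schwarz inequality then bounds $\mathcal R_*v_n(t)$ in $L^2$ at each time. Smoothing for the heat equation on $(t-1,t)$ yields
$$\|v_n(t)\|_{H^{1/2}}\le C\mu^{-N-1}e^{-\mu(t-n)}\,n^{-1/8}e^{-n^\gamma}\|f\|_{\mathsf F}.$$
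Take $\mu=\mu_0$ for $n\le t$, and $\mu=\mu_0/(1+n-t)$ for $n>t$. Sum over $n$, using (14) and $(N+2)(1-\gamma)\le1/8$. This gives the $\mathsf X$ bound for $v=\sum v_n$, in fact on $t\ge0$.

For (16), suppose that $v=O(e^{-ct^\gamma})$ in $W^{i,4}$. This holds for $i=0$, since $H^{1/2}\subset L^4$. Derivatives of the steady flow grow polynomially on the active annuli, so $\mathcal R_*v$ is bounded in $W^{i,4}$. Heat smoothing in (15) then bounds $v$ polynomially in $W^{i',4}$ for every $i'<\min(i+1,j+2)$, on a slightly smaller time interval. Interpolation with the $L^4$ bound restores the decay and gives a positive power of $\|f\|_{\mathsf F}$. Finitely many repetitions prove (16). ∎

### Transport from infinity

For $v$ rapid in $W^{1,\infty}$, put $u=u^{\rm a}+v$ and
$$\rho[v](t)=\lim_{T\to\infty}\rho^{\rm a}(T)\circ\Phi^u_{t,T}=\rho^{\rm a}(t)+\mathcal R_{u,\rho^{\rm a}}v(t)+\int_t^\infty E_\rho(T)\circ\Phi^u_{t,T}\,dT.\tag{17}$$
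This function is transported by $u$.

**Lemma 6.** *Let $v$ be rapid in $W^{j,\infty}$, $j\ge1$. For large $t$ we have $\rho[v]=\rho_*$ outside $\mathcal K$, and $\rho[v](t)=\rho[0](t)\circ W_t$ on $\mathcal K$ for a map $W_t$. Moreover, for $T\ge t$,*
$$\|\Phi^u_{t,T}\|_{W^{j,\infty}(\mathcal K)}\le e^{C\sqrt T},\qquad\|W_t-\mathrm{id}\|_{W^{j,\infty}(\mathcal K)}\le Ce^{-t^{2/3}/2},\tag{18}$$
$$\|\rho[0](t)-\rho^{\rm a}(t)\|_{C^j}\le Ce^{-t^{2/3}}.\tag{19}$$
*The constants depend on $v$ only through its bound. Estimate (18) is uniform for $j\le m+1$. Estimate (19) is uniform for $j\le m$, and for every $j$ outside the last annulus and its mirror image.*

*Proof.* After time $t$, the value of $\psi_*$ along a trajectory changes by $O(1/t)$. This gives the assertion about supports. It also confines trajectories starting in $\mathcal K$ to slightly larger annuli.

In the coordinates $(h,\alpha)$, a tangent vector $(\xi_h,\xi_\alpha)$ transported by the flow satisfies
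$$|\dot\xi_h|\le Ct^{-1}(|\xi_h|+|\xi_\alpha|),\qquad|\dot\xi_\alpha|\le C|\xi_h|+Ct^{-1}|\xi_\alpha|.$$
So the logarithmic derivative of $\sqrt t\,|\xi_h|+|\xi_\alpha|$ is $O(t^{-1/2})$. This bounds the first derivatives of the flow and of its inverse by $e^{C\sqrt T}$. Higher derivatives obey a bound of the same form, by variation of constants and the polynomial bounds on the velocity. Estimate (19) now follows from (17).

Let $\Phi^{\rm a}$ be the flow of $u^{\rm a}$, and put $W_t=\lim_{T\to\infty}\Phi^{\rm a}_{T,t}\circ\Phi^u_{t,T}$. The $T$-derivative of this composition is
$$\big(D\Phi^{\rm a}_{T,t}\,v(T)\big)\circ\Phi^u_{t,T},$$
which is $O(e^{C\sqrt T-T^{2/3}})$ in $W^{j,\infty}$. This uses $j+1$ derivatives of $u^{\rm a}$, and proves (18).

Finally, $\rho[0](T)\circ\Phi^u_{t,T}=\rho[0](t)\circ\Phi^{\rm a}_{T,t}\circ\Phi^u_{t,T}$. Letting $T\to\infty$ gives $\rho[v](t)=\rho[0](t)\circ W_t$. ∎

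In particular, the pairs $(u^{\rm a}+v,\rho[v'])$ and $(u^{\rm a}+v,\rho^{\rm a})$ are uniformly admissible when $v,v'$ are rapid in $W^{1,\infty}$ with a common bound.

The next lemma is the key estimate. Although $\nabla\rho$ grows like $t$, the response of the density to a change of velocity is asymptotically that of the steady state.

**Lemma 7.** *For an admissible collection,*
$$\|(\mathcal R_{u,\rho}-\mathcal R_*)v(t)\|_{H^{-5/4}}\le Ct^{-1/6}e^{-t^\gamma}\|v\|_{\mathsf X}.\tag{20}$$
*If $(u_i,\rho_i)\to(u,\rho)$ within such a collection, uniformly on bounded time intervals, then*
$$\|e_2(\mathcal R_{u_i,\rho_i}-\mathcal R_{u,\rho})\|_{\mathsf X\to\mathsf F}\to0.$$

*Proof.* Let $\|v\|_{\mathsf X}=1$ and $r=\mathcal R_{u,\rho}v$. The flow preserves area, so (8) and (14) give
$$\|r(t)\|_{L^2}\le Ct^{2-\gamma}e^{-t^\gamma}.$$
This proves (20) for bounded $t$. For large $t$, the difference $d=r-\mathcal R_*v$ is supported in $\mathcal K$ and solves
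$$(\partial_t+\mathcal V)d=-\nabla\cdot G,\qquad G=(\rho-\rho_*)v+(u-u_*)r.$$

By (8), multiplication by $\rho-\rho_*$ is bounded on $L^2$ and has norm $O(1/t)$ from $H^1$ to $H^{-1}$. By interpolation it has norm $O(t^{-1/4})$ from $H^{1/4}$ to $H^{-1/4}$. The second term of $G$ is $O(t^{-\gamma}e^{-t^\gamma})$ in $L^2$. Hence
$$\|\nabla\cdot G(t)\|_{H^{-5/4}}\le Ct^{-1/4}e^{-t^\gamma}.$$
On distributions supported in $\mathcal K$, the group $e^{t\mathcal V}$ has norm at most $C(1+|t|)^2$ in $H^{-5/4}$. Duhamel's formula from infinity and (14) give
$$\|d(t)\|_{H^{-5/4}}\le Ct^{-1/4+3(1-\gamma)}e^{-t^\gamma}.$$
This proves (20).

For the second assertion, large times are controlled by (20), because $1/6>1/8$. For bounded $t$, the tail of the integral defining $\mathcal R_{u_i,\rho_i}v$ is uniformly small in $L^2$.

It remains to consider bounded $t$ and $T$. Test the integrand against $\varphi\in H^{5/4}\subset C^{1/4}$. The difference of the two pairings is
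$$\int(v\cdot\nabla\rho_i)\big(\varphi\circ\Phi^{u_i}_{T,t}-\varphi\circ\Phi^u_{T,t}\big)-\int(\rho_i-\rho)\,v\cdot\nabla(\varphi\circ\Phi^u_{T,t}).$$
This is $o(1)\|v(T)\|_{L^2}\|\varphi\|_{H^{5/4}}$. ∎

### Adding one wave

The pair $(u,\rho)=(u^{\rm a}+v,\rho[v])$ solves (1) if $v=\mathcal T\mathcal F(v)$, where
$$\mathcal F(v)=e_2\big(\rho[v]-\rho^{\rm a}-\mathcal R_*v\big)-\nabla\cdot\big((u-u_*)^{\otimes2}-(u^{\rm a}-u_*)^{\otimes2}\big)-E_u.$$
Subtracting two transport equations gives $\rho[v]-\rho[v']=\mathcal R_{u,\rho[v']}(v-v')$. So, with $u'=u^{\rm a}+v'$, we have
$$\mathcal F(v)-\mathcal F(v')=\mathcal M(v,v')(v-v'),$$
$$\mathcal M(v,v')d=e_2(\mathcal R_{u,\rho[v']}-\mathcal R_*)d-\nabla\cdot\big((u-u_*)\otimes d+d\otimes(u'-u_*)\big).$$

We say that a family of waves is *realized* by $v\in\mathsf X$ if $v$ is rapid in $W^{1,\infty}$ and
$$v=\mathcal T\mathcal F(v),\qquad\|\mathcal T\mathcal M(v,v)\|_{\mathsf X\to\mathsf X}<1.$$
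The empty family is realized by $v=0$.

**Proposition 8.** *Suppose a family is realized by $v_0$, and add one wave on a new annulus. For all small $\varepsilon$, the enlarged family is realized by some $v_\varepsilon$. This field is rapid in every $C^j$, and*
$$\sup_te^{t^{2/3}}\|v_\varepsilon(t)-v_0(t)\|_{C^{m+1}}\to0\qquad(\varepsilon\to0).\tag{21}$$
*The corresponding velocities $u_\varepsilon$ converge to the old velocity in $C^1$ uniformly for $t\ge1$, and in $C^{m+1}$ on bounded time intervals.*

*Proof.* Consider the closed subset of $\mathsf X$
$$\mathcal B_\eta=\big\{v:\ \|v-v_0\|_{\mathsf X}\le\eta,\ \ \|v(t)-v_0(t)\|_{W^{1,\infty}}\le e^{-t^{2/3}}\text{ for all }t\big\}.$$

*Contraction.* Let $\varepsilon,\eta\to0$ with $v\in\mathcal B_\eta$. By Proposition 4, interpolation and (17), the functions $u^{\rm a}_\varepsilon+v$ and $\rho_\varepsilon[v]$ converge to the old solution, uniformly on bounded time intervals. Lemma 7 and the bound $|u-u_*|\le Ct^{-2}$ then give
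$$\sup_{v,v'\in\mathcal B_\eta}\|\mathcal M_\varepsilon(v,v')-\mathcal M_0(v_0,v_0)\|_{\mathsf X\to\mathsf F}\to0.$$
Hence, for small $\varepsilon$ and $\eta$, the norms $\|\mathcal T\mathcal M_\varepsilon(v,v')\|$ are bounded by a fixed number less than $1$.

*Invariance.* We have $\mathcal F_\varepsilon(v_0)\to\mathcal F_0(v_0)$ in $\mathsf F$. To see this, use (17) and apply Lemma 7 to the pairs $(u^{\rm a}_\varepsilon+v_0,\rho^{\rm a}_\varepsilon)$. The terms containing $E_u$ and $E_\rho$ converge by Proposition 4, since $\gamma_1>\gamma$. So $\mathcal T\mathcal F_\varepsilon$ preserves the first condition defining $\mathcal B_\eta$ when $\varepsilon$ is small in terms of $\eta$.

Next, $\mathcal F_\varepsilon(v)$ is uniformly bounded in $L^4$ for $v\in\mathcal B_\eta$. Apply (16) with $j=0$ to $\mathcal F_\varepsilon(v)-\mathcal F_0(v_0)$. Since $W^{7/4,4}\subset C^1$, the second condition is preserved too when $\eta$ is small.

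The contraction principle now gives a realizing field $v_\varepsilon$, and $v_\varepsilon\to v_0$ in $\mathsf X$.

*Regularity.* Suppose $v_\varepsilon$ is rapid in $W^{j+7/4,4}\subset C^{\lfloor j\rfloor+1}$, where $2j$ is a nonnegative integer. By Lemma 6, $\mathcal F_\varepsilon(v_\varepsilon)$ is polynomially bounded in $W^{j+1/2,4}$. So (16) raises $j$ by $1/2$. This can be repeated indefinitely, and it is uniform until $j=m$. The same argument applies to $v_0$.

Applying (16) with $j=m$ to $\mathcal F_\varepsilon(v_\varepsilon)-\mathcal F_0(v_0)$ proves (21). The last assertion follows from (8) and Proposition 4. ∎

**Proof of Theorem 2.** Realize a single wave with $a\not\equiv0$. By Lemma 6, $\rho-\rho^{\rm a}\to0$ in every $C^j$. By (9), on $\mathcal A$ we have
$$D^j\rho=\delta t^j(\partial_z^jP)(h,S)\,(-\nabla\Omega)^{\otimes j}+O(t^{j-1}),$$
and $D^j\rho$ is bounded outside $\pm\mathcal A$. Since $S=\alpha-t\Omega+O(1/t)$, the quantity $t^{-j}\|D^j\rho(t)\|_{L^2}$ has a finite positive limit. A shift of time by $1$ completes the proof. ∎

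## 5. Exponential growth

### The shape of the added wave

Keep the setting of Proposition 8. Let $(u,\rho)$ be the old solution, $\Phi$ its flow, and $\mathcal A$ the new annulus. Let $\Phi^\varepsilon$ be the flow of $u_\varepsilon$. By (8), the limit
$$H=\lim_{T\to\infty}\psi_*\circ\Phi_{1,T}$$
exists uniformly on the torus. Let $\mathcal O$ be the open set of points whose trajectories approach an orbit interior to $\mathcal A$.

**Lemma 9.** *(i) The limit*
$$Z=\lim_{T\to\infty}(\alpha-T\Omega)\circ\Phi_{1,T}$$
*exists on $\mathcal O$, and $(H,Z)$ is a $C^1$ diffeomorphism of $\mathcal O$ onto its image. Replacing $\alpha$ by $\alpha+\beta h$ replaces $Z$ by $Z+\beta H$.*

*(ii) We have $\rho_\varepsilon=\rho_\varepsilon^{\rm old}+\theta_\varepsilon-\theta_\varepsilon(-\,\cdot)$, where the gradients of the three terms have disjoint supports. As $\varepsilon\to0$, uniformly on bounded time intervals, $\rho_\varepsilon^{\rm old}\to\rho$ in $C^m$, $\theta_\varepsilon\to0$ in $C^{m-1}$, and*
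$$D^m\theta_\varepsilon(t)\circ\Phi^\varepsilon_{1,t}=c_\varepsilon\,a(H,Z)\,\big((D\Phi_{1,t})^{-\top}\nabla Z\big)^{\otimes m}+o(1)\quad\text{in }L^\infty.\tag{22}$$
*Here $a(H,Z)$ is extended by zero outside $\mathcal O$. The functions $c_\varepsilon(\mathbf x)$ satisfy $|c_\varepsilon|\le1$, and $|c_\varepsilon|\to2/\pi$ weakly-$*$ on $\mathcal O$.*

*Proof.* (i) On $\mathcal A$ the old velocity is $\nabla^\perp\psi^\flat+v_0$. Hence, for large $T$,
$$\partial_T\big(S_0(T)\circ\Phi_{1,T}\big)=(\mathcal DS_0+v_0\cdot\nabla S_0)\circ\Phi_{1,T}.$$
By Proposition 4 and (18), this is integrable in $C^1_{\rm loc}(\mathcal O)$. So $S_0(T)\circ\Phi_{1,T}$ converges in $C^1_{\rm loc}$. Its limit is $Z$, because $\tau\Sigma\to0$.

The rule for changing $\alpha$ is immediate from the definition of $Z$. It also shows that $H$ is $C^1$ on $\mathcal O$.

The map $(H,Z)$ is a locally uniform limit of the injective maps $(h,\alpha-T\Omega)\circ\Phi_{1,T}$. Their Jacobians have modulus $|\Omega|\ge c$. So $(H,Z)$ pushes Lebesgue measure forward to a measure with bounded density, and its Jacobian cannot vanish. A local diffeomorphism that is a locally uniform limit of injective maps is injective, by stability of the degree.

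(ii) Let $\theta^{\rm a}=\delta\Theta|_{z=S}$ be the last wave in (9), and put
$$\theta_\varepsilon(t)=\lim_{T\to\infty}\theta^{\rm a}(T)\circ\Phi^\varepsilon_{t,T}.$$
Define $\rho^{\rm old}_\varepsilon$ by the stated decomposition. The three terms are transported by the same flow, and for large $t$ their gradients are supported in disjoint annuli. So the supports are disjoint at all times.

By Lemma 6 with $j=m+1$, the function $\rho^{\rm old}_\varepsilon$ is uniformly bounded in $C^{m+1}$ on bounded time intervals. It converges uniformly to $\rho$, and hence in $C^m$.

Fix a large $T$, and put $\Lambda=W_T\circ\Phi^\varepsilon_{1,T}$ and $\varphi_{\varepsilon,T}=S(T)\circ\Lambda$. For small $\varepsilon$, the function $\theta_\varepsilon(1)$ is supported in a fixed compact subset of $\mathcal O$. There, Lemma 6 gives
$$\theta_\varepsilon(1)=\varepsilon^m(P+T^{-2}Q)(\Lambda,\varphi_{\varepsilon,T})+O_{C^m}\big(e^{C\sqrt T-T^{2/3}}\big).$$
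As $\varepsilon\to0$, the maps $\Lambda$ and $\varphi_{\varepsilon,T}$ stay bounded in $C^{m+1}$ and converge in $C^m$. As $T\to\infty$, we have $\varphi_{0,T}\to Z$ in $C^1$, by (i) and (18).

Now differentiate at most $m$ times. Every term tends to zero with $\varepsilon$, except the one in which $m$ derivatives fall on the variable $z$. For that term,
$$(\varepsilon\partial_z)^mP=a\cos(z/\varepsilon+m\pi/2)+O(\varepsilon),\qquad(\varepsilon\partial_z)^mQ=O(1).$$
Let $T=T(\varepsilon)\to\infty$ sufficiently slowly, and put
$$c_\varepsilon=\cos\big(\varphi_{\varepsilon,T}/\varepsilon+m\pi/2\big).$$
This gives (22) at $t=1$. The phases converge in $C^1_{\rm loc}$ to the submersion $Z$, so a change of variables gives the weak limit of $|c_\varepsilon|$. The statement at other times follows from the chain rule. ∎

### Trajectories near the hyperbolic point

Take linear coordinates $(\xi_1,\xi_2)$ at $\mathbf x_0$ in which $Du_*(\mathbf x_0)=\operatorname{diag}(\lambda,-\lambda)$, with $\lambda>0$. Let $B_r=\{|\xi_1|,|\xi_2|\le r\}$.

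Choose $r$ so small that $B_{2r}\subset\mathcal U$ and that $\mathbf x_0$ is the only complete orbit of $u_*$ in $B_r$. After decreasing $r$, and for all sufficiently small $\epsilon_1>0$, the condition $\sup_t\|u-u_*\|_{C^1}\le\epsilon_1$ implies the following:

- On $B_{2r}$, the entries of $Du-\operatorname{diag}(\lambda,-\lambda)$ have modulus at most $\lambda/4$.
- The field $u$ points strictly out of $B_r$ on $|\xi_1|=r$, and strictly into it on $|\xi_2|=r$.

We draw two consequences.

First, some trajectory stays in $B_r$ for all $t\ge1$. Indeed, on the segment $\xi_2=0$, the points that exit to the left and those that exit to the right form disjoint nonempty relatively open sets. They cannot cover the segment. If $u(t)\to u_*$, such a trajectory converges to $\mathbf x_0$, because its limit set is invariant under the steady flow.

Second, consider the covector equation $\dot\eta=-(Du)^\top\eta$ along a trajectory in $B_{2r}$. The cone $\mathcal C=\{|\eta_1|<|\eta_2|\}$ is invariant, and inside it $\frac d{dt}|\eta_2|\ge\frac\lambda2|\eta_2|$. So, as long as the trajectory stays in $B_{2r}$,
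$$|(D\Phi_{1,t})^{-\top}\eta|\ge c_1e^{\lambda t/2}|\eta|\qquad(\eta\in\mathcal C).\tag{23}$$
The constant $c_1$ depends only on the steady state.

### Proof of Theorem 1

Start from $(u_0,\rho_0)=(u_*,\rho_*)$. We construct solutions $(u_n,\rho_n)$, realizing families of $n$ waves, such that
$$\sup_{t\ge1}\|u_n-u_{n-1}\|_{C^1}+\sup_{1\le t\le n+1}\|u_n-u_{n-1}\|_{C^{m+1}}\le2^{-n}\epsilon_1,\tag{24}$$
and, for $1\le t\le n+1$,
$$\|\rho_n(t)-\rho_{n-1}(t)\|_{W^{m,p}}\le C_0\epsilon_1n^{-2}e^{C_0t},\tag{25}$$
$$\|D^m\rho_n(t)\|_{L^p}>\tfrac12c_1^m\epsilon_1t^{-2}e^{m\lambda t/2}.\tag{26}$$
The constant $C_0$ will not depend on $n$ or $\epsilon_1$.

Suppose stage $n-1$ has been constructed, and let $\Phi$ and $H$ refer to it. By (24), the preceding discussion applies to $u_{n-1}$.

**Choice of the annulus.** Let $\mathbf x'$ be a point whose trajectory stays in $B_r$. Then $H(\mathbf x')=h_0$. Every point sufficiently close to $\mathbf x'$ has the following three properties:

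- its trajectory stays in the interior of $B_{2r}$ for $1\le t\le n+1$;
- its trajectory lies in $\mathcal U$ for all large $t$;
- its value of $H$ is closer to $h_0$ than any level of the earlier wave annuli.

Among these points, each level set $\{H=h\}$ has measure zero. Indeed, the area-preserving map $\Phi_{1,T}$ sends it into $\mathcal U\cap\{|\psi_*-h|\le C/T\}$, and the measure of this set tends to zero.

By Proposition 3(a), we can therefore choose such a point $\mathbf x_n$ whose trajectory approaches an orbit interior to a twisting annulus $\mathcal A$. We take $\mathcal A$ disjoint from the earlier annuli and from the level $h_0$.

**Choice of the angle and the amplitude.** By Lemma 9(i), the lines spanned by $\nabla Z+\beta\nabla H$ at $\mathbf x_n$, for $\beta\in\mathbb R$, cover every direction but one. So we can choose the angle on $\mathcal A$ so that $\nabla Z(\mathbf x_n)\in\mathcal C$.

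Choose $a\in\mathcal G$ supported very close to $(H,Z)(\mathbf x_n)$. Then, on the support of $a(H,Z)$, we have $\nabla Z\in\mathcal C$, and trajectories stay in $B_{2r}$ until time $n+1$. Normalize $a$ by
$$\big\|a(H,Z)\,|\nabla Z|^m\big\|_{L^p}=\epsilon_1n^{-2}.$$

**Choice of the frequency.** Add this wave by Proposition 8, and take $\varepsilon$ small. Then (24) holds. Estimate (25) follows from Lemma 9(ii), since $\nabla u_{n-1}$ is bounded independently of $n$.

For $n\ge2$, the strict inequality (26) from the previous stage persists on $[1,n]$. This is because $\rho^{\rm old}_\varepsilon\to\rho_{n-1}$ in $C^m$, and the supports in Lemma 9(ii) are disjoint.

On $[n,n+1]$, we use (22), (23) and weak lower semicontinuity of the norm:
$$\|D^m\rho_\varepsilon(t)\|_{L^p}\ge\|D^m\theta_\varepsilon(t)\|_{L^p}\ge\Big(\frac2\pi-o(1)\Big)c_1^m\epsilon_1n^{-2}e^{m\lambda t/2}.$$
Since $n\le t$ and $2/\pi>1/2$, this gives (26). The induction is complete.

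**The limit.** By (24) and (25), the sequence $(u_n,\rho_n)$ converges in $C([1,T];C^{m+1}\times W^{m,p})$ for every $T$. The limit $(u,\rho)$ solves (1). It is odd, and so has mean zero. By (26),
$$\|D^m\rho(t)\|_{L^p}\ge\tfrac12c_1^m\epsilon_1t^{-2}e^{m\lambda t/2}\ge ce^{ct}\qquad(t\ge1).$$

At $t=1$, the limit lies within $O(\epsilon_1)$ of $(u_*,\rho_*)$ in $C^{m+1}\times W^{m,p}$. Choose first the steady state and then $\epsilon_1$ sufficiently small. Lift the solution to $\mathbb T^2$ and shift time by $1$. This proves Theorem 1. ∎
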